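\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\db}{\overline\partial}
\newcommand{\ol}{\overline}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\reg}{X_{\rm reg}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Morse inequalities, one Fourier component at a time]{Morse inequalities on CR manifolds with $S^1$ action, one Fourier component at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the weak and strong Morse inequalities of Hsiao and Li for powers of a rigid CR line bundle over a compact CR manifold with a transversal CR $S^1$ action. Their pointwise estimates for the partial Szeg\H{o} kernel and the low energy spectral function are proved as well. We fix a Fourier component before rescaling, which makes the problem elliptic, and recover the Morse integral as a Riemann sum over the components. The proof needs no Kohn estimate, Heisenberg group, Fourier transform or heat kernel.
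\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

A Kodaira type embedding of a compact CR manifold $X$ of dimension $2n-1$ requires many CR sections of the powers $L^k$ of a line bundle. On a complex manifold, sections are supplied by Demailly's holomorphic Morse inequalities \cite{D85}. Hsiao and Marinescu \cite{HM12} found CR analogues under Kohn's conditions $Y(q)$ on the Levi form. For manifolds with a transversal CR $S^1$ action, Hsiao and Li \cite{HL18} removed all conditions on the Levi form by keeping only the Fourier components of order $|m|\le k\delta$. Hsiao and Zhu \cite{HZ23} later gave a heat kernel proof, which also covers $\R$-actions.

Both proofs rescale all $2n-1$ variables. They arrive at a Kohn Laplacian on the Heisenberg group, which is not elliptic, and the frequency cut-off has to be carried through the limit. In \cite{HL18} this takes a scaled Kohn estimate with control of the derivatives along the orbits (Proposition 2.3 and Theorem 2.4), a support lemma and an inversion formula for a partial Fourier transform (Lemma 2.6 and Proposition 2.9), and an analysis of truncated Fourier series of peak forms (Theorem 3.2). In \cite{HZ23} one proves convergence of scaled heat kernels and computes the heat kernel of the Heisenberg group.

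\begin{question}
Can the inequalities of Hsiao and Li be proved without any of these steps?
\end{question}

We show that they can. Beyond textbook analysis, the only result quoted is the existence of the local coordinates of Baouendi, Rothschild and Treves.

\subsection{Main results}

Let $X$ be a compact connected CR manifold of dimension $2n-1$, $n\ge2$, with a transversal CR $S^1$ action generated by $T$. Let $L$ be a rigid CR line bundle with a rigid metric. These terms are recalled in Section~\ref{s:setup}. Put
\[
\Omega^{0,q}_m(X,L^k)=\{u\in\Omega^{0,q}(X,L^k):Tu=imu\},\qquad m\in\Z,
\]
and let $H^q_{b,m}(X,L^k)$ be the $\db_b$ cohomology of these spaces. Fix any $\delta>0$ and put
\[
H^q_{b,\le k\delta}(X,L^k)=\bigoplus_{|m|\le k\delta}H^q_{b,m}(X,L^k).
\]
Write $\mathcal R^L$ for the curvature of $L$ and $\mathcal L$ for the Levi form. Let $\R_{x,q}$ be the set of $s\in\R$ for which $\mathcal R^L_x+2s\mathcal L_x$ is non-degenerate with exactly $q$ negative eigenvalues, and set
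\begin{equation}\label{e:I}
I_q=\frac{(-1)^q}{(2\pi)^n(n-1)!}\int_X\int_{\R_{x,q}\cap[-\delta,\delta]}(i\mathcal R^L_x+2is\mathcal L_x)^{n-1}\wedge(-\omega_0(x))\,ds .
\end{equation}
The following are Theorems 1.4, 1.5 and 1.9 of \cite{HL18}.

\begin{theorem}[weak Morse inequalities]\label{t:weak}
For $0\le q\le n-1$ and $k\to\infty$,
\[
\dim H^q_{b,\le k\delta}(X,L^k)\le I_qk^n+o(k^n).
\]
\end{theorem}

\begin{theorem}[strong Morse inequalities]\label{t:strong}
For $0\le q\le n-1$ and $k\to\infty$,
\[
\sum_{j=0}^q(-1)^{q-j}\dim H^j_{b,\le k\delta}(X,L^k)\le k^n\sum_{j=0}^q(-1)^{q-j}I_j+o(k^n),
\]
with equality when $q=n-1$.
\end{theorem}

\begin{theorem}[Grauert--Riemenschneider criterion]\label{t:GR}
If $\R_{x,q-1}$ and $\R_{x,q+1}$ are disjoint from $[-\delta,\delta]$ for all $x\in X$, then $\dim H^q_{b,\le k\delta}(X,L^k)=I_qk^n+o(k^n)$.
\end{theorem}

In particular, suppose that $\mathcal R^L+2s\mathcal L\ge0$ on $X$ for all small $|s|$, and that $\mathcal R^L$ is positive at one point. Then the last theorem applies with $q=0$ and small $\delta$, and $I_0>0$. Hence $L$ is big: $\dim H^0_b(X,L^k)\gtrsim k^n$.

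\subsection{Set up and terminology}\label{s:setup}

Put $d=n-1$. The action is \emph{CR} if it preserves $T^{1,0}X$, and \emph{transversal} if $\C TX=T^{1,0}X\oplus T^{0,1}X\oplus\C T$. The real form $\omega_0$ vanishes on the first two summands, and $\omega_0(T)=-1$. The Levi form is $\mathcal L(U,\ol V)=\frac1{2i}\omega_0([U,\ol V])$. Forms of type $(0,1)$ are those that vanish on $T^{1,0}X\oplus\C T$.

The isotropy group of $x\in X$ is finite, of order $\ell(x)$. As in \cite{HL18}, we assume that $\reg=\{x:\ell(x)=1\}$ is not empty. Its complement has measure zero. Indeed, it is the union of the fixed point sets of countably many roots of unity, each of which is a non-trivial isometry of the connected manifold $X$ for an invariant metric.

The bundle $L$ is \emph{rigid CR} if it is given by local frames $\sigma$, called rigid CR frames, whose transition functions are annihilated by $\db_b$ and $T$. Its metric is \emph{rigid} if the weights defined by $|\sigma|^2=e^{-\Phi}$ satisfy $T\Phi=0$. The curvature $\mathcal R^L$ is the Hermitian form on $T^{1,0}X$ given by $\frac12d(\db_b\Phi-\partial_b\Phi)$.

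Declaring the rigid frames invariant lifts the flow of $T$ to $L$. We take this lift to be $2\pi$-periodic, so that $S^1$ acts on $L$. Periodicity is used in \cite{HL18} whenever a form is expanded in a Fourier series. Section~\ref{s:hol} shows that the statements need it, and that the proof also covers the non-periodic case once $m$ is shifted.

\subsection{Hermitian CR geometry}

Choose an invariant Hermitian metric on $T^{1,0}X$. Extend it to $\C TX$ by conjugation, making the three summands orthogonal and $|T|=1$. Let $dv_X$ be its volume form. With determinants taken in this metric, put
\[
b_q(x,s)=(2\pi)^{-n}\,|\det(\mathcal R^L_x+2s\mathcal L_x)|\;1_{\R_{x,q}}(s).
\]
We orient $X$ so that $(iA)^d\wedge(-\omega_0)=d!\,\det A\,dv_X$ for Hermitian forms $A$. Then
\begin{equation}\label{e:Ib}
I_q=\int_X\int_{-\delta}^\delta b_q(x,s)\,ds\,dv_X(x).
\end{equation}

On $L^k$-valued forms let $D=\db_b+\db_b^*$ and $\Box_b=D^2$. Both commute with the action. The operator $\Box_b-T^2$ is non-negative and formally self-adjoint. It is elliptic, with principal symbol $|\xi^{0,1}|^2+\xi(T)^2$, and it equals $\Box_b+m^2$ on $\Omega^{0,q}_m(X,L^k)$. So the $L^2$ closure of this space has an orthonormal basis of smooth eigenforms of $\Box_b$. Those with eigenvalue at most $\lambda$ span a finite dimensional space $\mathcal H^q_{m,\le\lambda}$. (We omit $k$ from the notation.)

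Let $\lambda\ge0$. On the orthogonal complement of $\mathcal H^\bullet_{m,\le\lambda}$ in $\Omega^{0,\bullet}_m(X,L^k)$, the operator $\Box_b$ is invertible by elliptic regularity, and $\db_b^*\Box_b^{-1}$ is a contracting homotopy. Hence
\begin{equation}\label{e:hodge}
\text{the complex $(\mathcal H^\bullet_{m,\le\lambda},\db_b)$ has cohomology $H^\bullet_{b,m}(X,L^k)$.}
\end{equation}
For an orthonormal basis $\{f_\nu\}$ of $\mathcal H^q_{m,\le\lambda}$, put
\[
\Pi^q_{m,\le\lambda}(x)=\sum_\nu|f_\nu(x)|^2,\qquad
\Pi^q_{\le k\delta,\le\lambda}=\sum_{|m|\le k\delta}\Pi^q_{m,\le\lambda}.
\]
For $\lambda=0$ the second function is the partial Szeg\H{o} kernel function.

\subsection{The strategy}

Everything follows from one pointwise statement.

\begin{theorem}\label{t:local}
Let $0\le\lambda_k=o(k)$ and $0\le q\le n-1$.
\begin{enumerate}
\item[(a)] The functions $k^{-n}\Pi^q_{\le k\delta,\le\lambda_k}$ are bounded on $X$, uniformly in $k$.
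\item[(b)] For every $x\in X$,
\[
\limsup_{k\to\infty}k^{-n}\Pi^q_{\le k\delta,\le\lambda_k}(x)\le\int_{-\delta}^\delta b_q(x,s)\,ds.
\]
\item[(c)] If $\lambda_k\to\infty$ and $x\in\reg$, the limit in {\rm(b)} exists and equality holds.
\end{enumerate}
\end{theorem}

The case $\lambda_k=0$ is \cite[Theorem 1.26]{HL18}. The case $\lambda_k=kv_k$ is \cite[Theorem 1.28]{HL18}, with the unspecified sequence $\mu_k$ of that theorem equal to $1/k$.

\begin{proof}[Proof of Theorems \ref{t:weak}, \ref{t:strong} and \ref{t:GR}]
Take $\lambda_k=\sqrt k$ and $V^j=\bigoplus_{|m|\le k\delta}\mathcal H^j_{m,\le\lambda_k}$. By (a), (c), \eqref{e:Ib} and dominated convergence,
\[
\dim V^j=\int_X\Pi^j_{\le k\delta,\le\lambda_k}\,dv_X=I_jk^n+o(k^n).
\]
Let $\kappa_j$ be the rank of $\db_b:V^j\to V^{j+1}$, so that $\kappa_{-1}=\kappa_{n-1}=0$. By \eqref{e:hodge},
\[
\dim H^j_{b,\le k\delta}(X,L^k)=\dim V^j-\kappa_j-\kappa_{j-1}.
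\]
This gives Theorem~\ref{t:weak}. The alternating sum over $j\le q$ equals $\sum_{j\le q}(-1)^{q-j}\dim V^j-\kappa_q$, which gives Theorem~\ref{t:strong}. Under the hypothesis of Theorem~\ref{t:GR}, both $\kappa_{q-1}\le\dim V^{q-1}$ and $\kappa_q\le\dim V^{q+1}$ are $o(k^n)$.
\end{proof}

To prove Theorem~\ref{t:local} we fix $s$ and follow a single component $m=ks+O(1)$. On this component $D$ is an elliptic operator in $d$ complex variables, and we shall see that $k^{-d}\Pi^q_{m,\le\lambda_k}(x)\to b_q(x,s)$ in the situation of (c). The sum over $m$ is then a Riemann sum in $s$. The cut-off $|m|\le k\delta$ only determines the range of integration.

The local method is due to Berman \cite{Be04}: extremal functions, scaling by $\sqrt k$, the model computation of Section~\ref{s:model} and Gaussian test forms all come from his paper. Hsiao and Li \cite{HL16} applied it to a single Fourier component, without a line bundle and with $|m|\to\infty$. They too used canonical coordinates along a whole orbit. The linear algebra above is Demailly's \cite{D85}. Our contribution is to apply these ideas along each ray $m\approx ks$ and to sum afterwards. We also shorten Berman's lower bound by reusing the compactness from the upper bound, so that only the first derivatives of the test form have to be estimated.

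For a free action, $H^q_{b,m}(X,L^k)$ is the cohomology of a holomorphic line bundle on $X/S^1$. This links the problem to Morse inequalities for sequences of line bundles \cite{Ch24,LMMW26} and, for general actions, for orbifolds \cite{Pu16}. We use none of these results, nor Demailly's inequalities.

\subsection{Canonical local coordinates}

By \cite[Proposition I.2]{BRT85}, every point of $X$ has local coordinates $(z,\theta)\in\C^d\times\R$ in which $T=\partial/\partial\theta$ and $T^{1,0}X$ is spanned by
\[
Z_j=\frac{\partial}{\partial z_j}+i\frac{\partial\varphi}{\partial z_j}(z)\frac{\partial}{\partial\theta},\qquad 1\le j\le d,
\]
for a smooth real function $\varphi(z)$. Equivalently, $T=\partial/\partial\theta$ and the functions $z_j$ and $\theta+i\varphi$ are CR. In these coordinates $\mathcal L=\partial\db\varphi$ and $\mathcal R^L=\partial\db\Phi$.

Fix $x\in X$ and an orthonormal basis of $T^{1,0}_xX$. After an affine change, $x=(0,0)$ and the $Z_j(x)$ form this basis. For holomorphic polynomials $P,Q$ in $z$ we may replace $\theta+i\varphi$ by $\theta+i\varphi-iP$, and $\sigma$ by $e^{Q/2}\sigma$. This subtracts $\operatorname{Re}P$ from $\varphi$ and $\operatorname{Re}Q$ from $\Phi$. Taking $P,Q$ of degree at most two, we arrange that
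\begin{equation}\label{e:normal}
\varphi(z)=\mathcal L_x(z,\ol z)+O(|z|^3),\qquad\Phi(z)=\mathcal R^L_x(z,\ol z)+O(|z|^3).
\end{equation}
Since we may start from finitely many charts, the resulting chart contains $B_r\times(-\varepsilon,\varepsilon)$, where $B_r=\{|z|<r\}$ and $r,\varepsilon>0$ do not depend on $x$ or the basis. For the same reason, the bounds on all derivatives of $\varphi$, $\Phi$ and the metric are uniform.

\begin{lemma}\label{l:tube}
The local diffeomorphism $\tau:B_r\times S^1\to X$, $\tau(z,e^{i\theta})=e^{i\theta}\circ(z,0)$, is at most $N$-to-one, with $N$ independent of $x$. For fixed $x$, one can take $N=\ell(x)$ after decreasing $r$.
\end{lemma}

\begin{proof}
The map $\tau$ is injective on $B_r\times\Gamma$ for every open arc $\Gamma$ of length $2\varepsilon$. Covering $S^1$ by such arcs proves the first claim. If $r$ is small, compactness of $S^1$ shows that $e^{i\theta}\circ(z,0)=(z',0)$ with $z,z'\in B_r$ forces $e^{i\theta}$ to be at distance less than $\varepsilon$ from the isotropy group of $x$. Each fibre of $\tau$ then lies over $\ell(x)$ such arcs.
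\end{proof}

\section{Upper estimates for the partial Szeg\H{o} kernel function}

From now on $k$ is large, $\lambda_k\le k$ and $|m|\le(\delta+1)k$.

\subsection{Scaling one Fourier component}

Work in the chart at $x$. Let $e^1,\dots,e^d$ be the orthonormal frame obtained from $d\ol z_1,\dots,d\ol z_d$ by the Gram--Schmidt process, and let $e^J$, $J\subset\{1,\dots,d\}$, be its wedge products. Write $dv_X=\rho(z)\,dv(z)\,d\theta$, where $dv$ is $2^d$ times Lebesgue measure. Then $\rho(0)=1$. A form $u\in\Omega^{0,\bullet}_m(X,L^k)$ can be written in the chart as
\begin{equation}\label{e:v}
u=(2\pi\rho)^{-1/2}\,e^{im\theta+k\Phi/2}\sum_Jv_J(z)\,e^J\otimes\sigma^k .
\end{equation}
We regard $v=\sum v_Je^J$ as a function on $B_r$ with values in the fixed Hermitian space with orthonormal basis $\{e^J\}$, and write $E_j$ for $e^j\wedge$. Since $|u|$ is invariant,
\begin{equation}\label{e:iso}
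\int_{B_r}|v|^2dv=\int_{B_r\times S^1}\tau^*\bigl(|u|^2dv_X\bigr).
\end{equation}

The formula for $\ol Z_j$ shows that $\db_b$ acts on $v$ as
\[
G+\frac k2\,\db\psi\wedge,\qquad\psi=\Phi+\frac{2m}k\varphi .
\]
Here $G$ is the operator $\rho^{1/2}\db\rho^{-1/2}$ written in the frame $e^J$, and it is independent of $k$ and $m$. All weights have been absorbed in \eqref{e:v}, and substituting $im$ for $\partial/\partial\theta$ commutes with taking formal adjoints. Therefore $D$ acts on $v$ as
\begin{equation}\label{e:D}
G+G^*+\frac k2\bigl(\db\psi\wedge{}+(\db\psi\wedge)^*\bigr),
\end{equation}
with adjoints taken in $L^2(dv)$. The operator $G+G^*$ is elliptic, and its principal part at $0$ is $\sum_j(E_j\partial_{\ol z_j}-E_j^*\partial_{z_j})$.

Put $u^{(k)}(z)=k^{-d/2}v(z/\sqrt k)$ on $B_{r\sqrt k}$, and let $D_k$ be $k^{-1/2}$ times the operator \eqref{e:D} in the scaled variable. Let $u_J(x)\in L^k_x$ be the coefficient of $e^J$ in $u(x)$. By \eqref{e:iso} and Lemma~\ref{l:tube},
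\begin{equation}\label{e:scale}
|u^{(k)}_J(0)|^2=2\pi k^{-d}|u_J(x)|^2,\qquad\|u^{(k)}\|^2\le N\norm u^2,\qquad D_ku^{(k)}=k^{-1/2}(Du)^{(k)}.
\end{equation}

\begin{lemma}\label{l:compact}
For every $R>0$ and integer $t\ge0$ there is a constant $C$, independent of $x$, $m$ and $k>(2R/r)^2$, such that
\[
\|u^{(k)}\|_{C^t(B_R)}\le C\norm u\qquad\text{for all }u\in\mathcal H^q_{m,\le k}.
\]
\end{lemma}

\begin{proof}
The first order coefficients of $D_k$ are those of $G+G^*$, evaluated at $z/\sqrt k$. Its zero order coefficient is $k^{-1/2}$ times that of $G+G^*$, plus the term coming from $\frac12\sqrt k\,(\db\psi)(z/\sqrt k)$. As $d\psi(0)=0$, the operators $D_k$ are uniformly elliptic on $B_{2R}$, with coefficients bounded in $C^\infty$. The interior elliptic estimate and the Sobolev embedding give
\[
\norm w_{C^t(B_R)}\le C\sum_{j=0}^{t+d+1}\|D_k^jw\|_{L^2(B_{2R})}.
\]
For $w=u^{(k)}$, each term is at most $N^{1/2}k^{-j/2}\|D^ju\|\le N^{1/2}\norm u$, by \eqref{e:scale}.
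\end{proof}

For $|J|=q$, the Cauchy--Schwarz inequality gives, with $\{f_\nu\}$ an orthonormal basis of $\mathcal H^q_{m,\le\lambda_k}$,
\[
S_{m,J}:=2\pi k^{-d}\sum_\nu|(f_\nu)_J(x)|^2=\max\bigl\{|u^{(k)}_J(0)|^2:u\in\mathcal H^q_{m,\le\lambda_k},\ \norm u\le1\bigr\}.
\]
Hence, by Lemma~\ref{l:compact},
\begin{equation}\label{e:bound}
k^{-d}\Pi^q_{m,\le\lambda_k}(x)=\frac1{2\pi}\sum_{|J|=q}S_{m,J}\le C,
\end{equation}
uniformly in $x$, $m$ and $k$. Summing over $|m|\le k\delta$ proves Theorem~\ref{t:local}(a).

\subsection{The model operator}\label{s:model}

Fix $x\in X$ and $s\in[-\delta,\delta]$, and let $m=m_k=ks+O(1)$. Choose the basis of $T^{1,0}_xX$ so that $\mathcal R^L_x+2s\mathcal L_x$ is diagonal, with eigenvalues $\mu_1,\dots,\mu_d$. By \eqref{e:normal},
\[
\db\psi=\sum_j\mu_jz_je^j+O(|z|^2+|z|/k).
\]
Comparing coefficients, we find that on $B_{r\sqrt k}$
\begin{equation}\label{e:error}
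|(D_k-D_\infty)w|\le Ck^{-1/2}(1+|z|^2)(|w|+|\nabla w|),
\end{equation}
where $D_\infty=A_1+\dots+A_d$ and
\[
A_j=E_j\Bigl(\frac{\partial}{\partial\ol z_j}+\frac{\mu_jz_j}2\Bigr)+E_j^*\Bigl(-\frac{\partial}{\partial z_j}+\frac{\mu_j\ol z_j}2\Bigr).
\]
Define
\[
g_J(z)=\exp\Bigl(\frac12\sum_{j\in J}\mu_j|z_j|^2-\frac12\sum_{j\notin J}\mu_j|z_j|^2\Bigr),\qquad\beta_J=\Bigl(\int_{\C^d}g_J^2\,dv\Bigr)^{-1}.
\]
Thus $\beta_J=(2\pi)^{-d}|\mu_1\cdots\mu_d|$ if $\mu_j<0$ for $j\in J$ and $\mu_j>0$ for $j\notin J$. In all other cases the integral is infinite and $\beta_J=0$. Consequently
\begin{equation}\label{e:beta}
\frac1{2\pi}\sum_{|J|=q}\beta_J=b_q(x,s).
\end{equation}

\begin{lemma}\label{l:model}
We have $D_\infty(g_Je^J)=0$. If $w\in C^\infty\cap L^2(\C^d)$ and $D_\infty w=0$, then $|w_J(0)|^2\le\beta_J\norm w^2$.
\end{lemma}

\begin{proof}
For a smooth function $f$,
\begin{equation}\label{e:Aj}
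A_j(fg_Je^J)=
\begin{cases}
g_J\,(\partial_{\ol z_j}f)\,E_je^J,&j\notin J,\\
-g_J\,(\partial_{z_j}f)\,E_j^*e^J,&j\in J.
\end{cases}
\end{equation}
Taking $f=1$ gives the first claim.

The $A_j$ are formally self-adjoint and anticommute pairwise. So $\norm{D_\infty w'}^2=\sum_j\norm{A_jw'}^2$ for compactly supported $w'$. Take $w'=\chi(z/R)w$, where $\chi$ is a cut-off equal to $1$ near $0$. The left side is $O(R^{-2})$, and letting $R\to\infty$ gives $A_jw=0$ for all $j$.

For fixed $j$, the operator $A_j$ sends different components of $w$ to different components. By \eqref{e:Aj}, $f=w_J/g_J$ is therefore an entire function of the variables $z_j$, $j\notin J$, and $\ol z_j$, $j\in J$. The mean of $|f|^2$ over each torus $\{|z_j|=r_j\text{ for all }j\}$ is at least $|f(0)|^2$, and $g_J$ is constant on these tori. Hence $|w_J(0)|^2\int g_J^2\,dv\le\norm{w_J}^2$.
\end{proof}

\subsection{Proof of Theorem \ref{t:local}(b)}

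Put $\ell=\ell(x)$, and decrease $r$ so that $N=\ell$.

\begin{proposition}\label{p:upper}
In the setting of Section~\ref{s:model}, $\limsup_{k\to\infty}S_{m_k,J}\le\ell\beta_J$.
\end{proposition}

\begin{proof}
Let $u_k$ attain the maximum $S_{m_k,J}$, and pass to a subsequence that realizes the upper limit. By Lemma~\ref{l:compact} and the Arzel\`a--Ascoli theorem, a further subsequence of $u_k^{(k)}$ converges to some $w$ in $C^\infty$ on compact sets. By \eqref{e:scale}, $\norm w^2\le\ell$ and $\|D_ku_k^{(k)}\|^2\le\ell\lambda_k/k\to0$. So $D_\infty w=0$ by \eqref{e:error}, and Lemma~\ref{l:model} gives $|w_J(0)|^2\le\ell\beta_J$.
\end{proof}

Now average over $\ell$ consecutive components:
\[
F_k(s)=\frac1\ell\sum_{\nu=0}^{\ell-1}k^{-d}\,\Pi^q_{\lfloor ks\rfloor+\nu,\le\lambda_k}(x),\qquad|s|\le\delta .
\]
These step functions are uniformly bounded, by \eqref{e:bound}. Each step has length $1/k$, so up to a bounded number of terms at the two ends,
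\begin{equation}\label{e:riemann}
k^{-n}\Pi^q_{\le k\delta,\le\lambda_k}(x)=\int_{-\delta}^\delta F_k(s)\,ds+O(1/k).
\end{equation}
By Fatou's lemma it suffices to show that $\limsup F_k(s)\le b_q(x,s)$ for each $s$. For $\ell=1$ this is Proposition~\ref{p:upper} together with \eqref{e:bound} and \eqref{e:beta}.

The case $\ell>1$ is not needed for the Morse inequalities, and it takes one more observation. The element $\gamma=e^{2\pi i/\ell}$ acts unitarily on $T^{1,0}_xX$ and preserves $\mathcal R^L_x+2s\mathcal L_x$. Choose the basis so that it diagonalizes both. Then each $e^J\otimes\sigma^k$ at $x$ is an eigenvector of $\gamma^*$. Since $\gamma^*u=e^{2\pi im/\ell}u$ on $\Omega^{0,q}_m(X,L^k)$, we have $u_J(x)=0$ unless $e^{2\pi im/\ell}$ is the corresponding eigenvalue. So for each $J$ and $k$, at most one of $\ell$ consecutive values of $m$ has $S_{m,J}\ne0$. Apply Proposition~\ref{p:upper} with $m_k$ equal to that value, or to $\lfloor ks\rfloor$ if there is none. The factors $\ell$ and $1/\ell$ cancel, and the required bound follows. \qed

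\section{The lower estimate and the strong Morse inequalities}\label{s:lower}

Let $x\in\reg$ and $\lambda_k\to\infty$. By Lemma~\ref{l:tube} we may assume that $\tau$ is a diffeomorphism onto an invariant open set. Extend $e^J$ and $\sigma$ invariantly to this set. Then \eqref{e:v} turns every $v\in C_0^\infty(B_r)$ into a global form $u\in\Omega^{0,\bullet}_m(X,L^k)$. By \eqref{e:iso}, these forms satisfy
\begin{equation}\label{e:exact}
\norm u=\|u^{(k)}\|,\qquad\norm{Du}=\sqrt k\,\|D_ku^{(k)}\|.
\end{equation}

\begin{proposition}\label{p:lower}
In the setting of Section~\ref{s:model}, $\liminf_{k\to\infty}S_{m_k,J}\ge\beta_J$.
\end{proposition}

\begin{proof}
We may assume that $\beta_J>0$. Then $g=\beta_J^{1/2}g_Je^J$ is a Gaussian of norm $1$ with $D_\infty g=0$. Choose $\chi\in C_0^\infty(B_r)$ with $0\le\chi\le1$ and $\chi=1$ near $0$. Define $\alpha_k\in\Omega^{0,q}_{m_k}(X,L^k)$ by
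\[
\alpha_k^{(k)}(z)=\chi(z/\sqrt k)\,g(z).
\]
Derivatives of the cut-off are $O(k^{-1/2})$, and $\|(D_k-D_\infty)g\|_{L^2(B_{r\sqrt k})}=O(k^{-1/2})$ by \eqref{e:error}. Hence \eqref{e:exact} gives $\norm{\alpha_k}\le1$ and $\norm{D\alpha_k}\le C$.

Let $u_k$ be the orthogonal projection of $\alpha_k$ onto $\mathcal H^q_{m_k,\le\lambda_k}$. Then $\norm{u_k}\le1$, and expanding in eigenforms gives
\[
\norm{\alpha_k-u_k}^2\le\lambda_k^{-1}\norm{D\alpha_k}^2\longrightarrow0.
\]
By \eqref{e:scale}, $u_k^{(k)}\to g$ in $L^2(B_1)$. The $u_k^{(k)}$ are bounded in $C^1(B_1)$ by Lemma~\ref{l:compact}, so they also converge at $0$. Therefore $S_{m_k,J}\ge|(u_k^{(k)})_J(0)|^2\to\beta_J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:local}{\rm(c)}]
Here $\ell=1$. Propositions~\ref{p:upper} and \ref{p:lower} with $m_k=\lfloor ks\rfloor$, together with \eqref{e:bound} and \eqref{e:beta}, give $F_k(s)\to b_q(x,s)$ for every $s\in[-\delta,\delta]$. Apply dominated convergence in \eqref{e:riemann}.
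\end{proof}

This completes the proofs of all the theorems of Section 1.

\section{Examples}

\subsection{Products}

Let $X=M\times S^1$, where $M$ is a compact connected complex manifold of dimension $d$, and let $L$ be pulled back from $M$. Then $\mathcal L=0$ and $H^q_{b,m}(X,L^k)\cong H^q(M,L^k)$ for all $m$. Dividing by the number $2k\delta+O(1)$ of components turns Theorems~\ref{t:weak} and \ref{t:strong} into Demailly's inequalities, as observed in \cite{HL18}.

\subsection{Line bundles with holonomy along the orbits}\label{s:hol}

On the same $X$, let $L$ be the tensor product of a positive line bundle on $M$ and the flat line bundle on $S^1$ with holonomy $-1$. It is rigid CR and has a rigid metric. For odd $k$ we have $\Omega^{0,q}_m(X,L^k)=0$ for all integers $m$, although $I_0>0$ and $I_j=0$ for $j\geq1$. So the equality in Theorem~\ref{t:strong} fails. As long as $m$ is an integer, the periodicity assumed in Section~\ref{s:setup} cannot be dropped.

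For an arbitrary rigid CR line bundle with a rigid metric, the lifted flow at time $2\pi$ acts on sections by multiplication with a function of modulus one that is annihilated by $T$ and $\db_b$. This function is locally holomorphic in $z$, hence a constant $e^{2\pi ia}$ with $a\in\R$. The eigenvalues of $-iT$ on $L^k$-valued forms then lie in $ka+\Z$. If $m$ runs over this set, all the theorems above hold with the same proofs. One reads $\lfloor ks\rfloor$ as the largest element of $ka+\Z$ not exceeding $ks$, and lets $\gamma$ act on $L$ by the flow at time $2\pi/\ell$. In Section~\ref{s:lower}, the condition $m\in ka+\Z$ is exactly what makes \eqref{e:v} single valued along the orbits.

\end{document}
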